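\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bk}{{\bullet}}
\newcommand{\lo}{{\odot}}
\newcommand{\sh}{{\circ}}
\newcommand{\one}{\mathbf 1}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Periodicity with dual Coxeter numbers]
{On Zamolodchikov Periodicity\\ with Dual Coxeter Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I construct a Y-system for every pair of classical Cartan matrices,
and for a number of exceptional pairs, and prove that it is periodic
with period twice the sum of the dual Coxeter numbers.
\end{abstract}
\maketitle

\section*{Introduction}

Two simply laced Dynkin diagrams $\Delta$ and $\Delta'$, with node sets
$I$, $I'$ and Coxeter numbers $h$, $h'$, give rise to the Y-system
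\cite{z,rtv}
\begin{equation}\label{short}
 Y_{ik}(j+1)\,Y_{ik}(j-1)=
 \frac{\prod_{i'\sim i}\bigl(1+Y_{i'k}(j)\bigr)}
      {\prod_{k'\sim k}\bigl(1+1/Y_{ik'}(j)\bigr)}\;,
\end{equation}
where $i\in I$, $k\in I'$, $j\in\mathbb Z$, and $\sim$ means adjacency.
The periodicity conjecture predicts the period $2(h+h')$. After the case
$\Delta'=A_1$ \cite{fs,gt,fz}, it was proved for two diagrams of type
$A$ by Volkov \cite{v} and Szenes \cite{s}, and in full by Keller
\cite{k}.

Volkov states the conjecture for any two Cartan matrices of finite type,
with their \emph{dual} Coxeter numbers in place of $h$ and $h'$. If the
entries of the matrices are merely inserted in (\ref{short}) as
exponents, the system is periodic, but it is the ordinary Coxeter numbers
that govern it \cite{fz,k}. For $B_2\times A_1$, say, the period is $6$,
which does not divide $2(3+2)$. All periodic cluster systems of this
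bipartite kind have now been classified \cite{gp,c1,c2}. Dual Coxeter
numbers belong instead to the Y-systems of Kuniba and Nakanishi
\cite{kn}, in which long and short roots have different time steps.
Their periodicity was proved by Inoue, Iyama, Keller, Kuniba and
Nakanishi \cite{iikkn}. In those systems, however, the second matrix is
always of type~$A$. As far as I know, no such system has been proposed
for $B\times B$, $B\times C$, or even $B\times D$. Mizuno's list of the
known periodic families \cite{m} has only one further entry, the
sine-Gordon systems \cite{ns}.

Here we construct the missing systems for all classical pairs, and for
some others. Each of them is obtained from (\ref{short}) by contracting
one rectangular block of nodes.

The construction uses \emph{marked} diagrams. These are simply laced
Dynkin diagrams whose nodes are divided into short, long and black ones,
\[
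 I=S\sqcup L\sqcup B\;,\qquad\qquad J=L\sqcup B\;,
\]
in one of the ways listed in Section 1. A marking comes with a positive
integer $d$, with a symmetric relation $\approx$ between long nodes, and
with a $J\times L$ matrix $\rho$ of Laurent polynomials in $z$. Section 1
also says when two marked diagrams are \emph{compatible}; in particular
they must have the same $d$.

For a compatible pair, replace the block $J\times J'$ of $I\times I'$ by
its subset $L\times L'$. The remaining nodes form the set
\[
 V=(S\times I')\cup(I\times S')\cup(L\times L')\;.
\]
At the nodes of $V$ outside $L\times L'$ we keep equation (\ref{short}),
omitting the factors whose nodes are not in $V$. At $(i,k)\in L\times L'$
we impose
\begin{equation}\label{long}
 Y_{ik}(j+d)\,Y_{ik}(j-d)=
 \frac{\displaystyle\prod_{i'\approx i}\bigl(1+Y_{i'k}(j)\bigr)
   \prod_{i'\in S,\;i'\sim i}\ \prod_{k'\in J'}
   (1+Y_{i'k'})^{[\rho'_{k'k}]}}
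 {\displaystyle\prod_{k'\approx k}\bigl(1+1/Y_{ik'}(j)\bigr)
   \prod_{k'\in S',\;k'\sim k}\ \prod_{i'\in J}
   (1+1/Y_{i'k'})^{[\rho_{i'i}]}}\;,
\end{equation}
where $F^{[\sum n_pz^p]}$ stands for $\prod_pF(j-p)^{n_p}$. One family of
markings requires a small twist of this equation, which is given at the
end of Section 1.

\begin{theorem}
Let $\Delta$ and $\Delta'$ be compatible marked diagrams. Then every
regular solution of the Y-system (\ref{short}), (\ref{long}) on $V$, that
is, every solution with values in $\mathbb C\setminus\{0,-1\}$, satisfies
\[
 Y_{ik}\bigl(j+2(h+h')\bigr)=Y_{ik}(j)\;.
\]
\end{theorem}

Each marked diagram represents a Cartan type $X$, whose simple roots are
its short and long nodes. There are three principal classes of markings,
and they represent the following types:
\[
 d=1:\ \ A,\ D,\ E;\qquad
 d=2:\ \ A,\ B,\ C,\ D,\ F_4;\qquad
 d=3:\ \ A,\ D,\ G_2.
\]
In these classes $h=d\,h^\vee(X)$. Measuring time by $u=j/d$, so that the
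long roots have step one, we get the following.

\begin{corollary}
Let $X$ and $X'$ belong to the same one of the three lists, and take the
least such $d$. Then the Y-system of the pair $X,X'$ has period
$2\bigl(h^\vee(X)+h^\vee(X')\bigr)$ in $u$.
\end{corollary}

For $d=1$ this is the theorem of Volkov and Keller. For $X'=A_{\ell-1}$
our system is the Kuniba--Nakanishi system of level $\ell$, and we
recover the theorem of \cite{iikkn}. The new cases are
\begin{gather*}
 B\times B,\quad B\times C,\quad C\times C,\quad
 B\times D,\quad C\times D,\\
 F_4\times B,\quad F_4\times C,\quad F_4\times D,\quad G_2\times D,\quad
 F_4\times F_4,\quad G_2\times G_2\;,
\end{gather*}
with all classical ranks arbitrary. Outside the principal classes the
Theorem gives a family with three parameters (two ranks and the step
$d$), and further systems with $d=4$, $5$ and $9$. The construction does
not cover $E$ paired with a multiply laced type, or $G_2$ paired with
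$B$, $C$ or $F_4$. I do not know whether similar systems exist for these
pairs.

For example, $C_2$ is represented by the diagram $D_4$ with a short
leaf~$1$, the long centre~$2$ and black leaves $3$ and $4$. The system
$C_2\times C_2$ has eight nodes. Seven of them obey (\ref{short}), and
the eighth obeys
\[
 Y_{22}(j+2)Y_{22}(j-2)=
 \frac{(1+Y_{13}(j))(1+Y_{14}(j))\prod_\pm(1+Y_{12}(j\pm1))}
 {(1+1/Y_{31}(j))(1+1/Y_{41}(j))\prod_\pm(1+1/Y_{21}(j\pm1))}\;.
\]

The proof has two parts. We show a) that the system describes a sequence
of cluster mutations, and b) that the tropical version of this sequence
is periodic. These occupy Sections 2 and 3. The criterion used in (a) is
Mizuno's \cite{m}, and the strategy of (b), including the separate
treatment of positive and negative times, is that of \cite{iikkn}. What
is added here is the contraction, and the identities (\ref{rho1}) and
(\ref{rho3}), which reduce both parts to the simply laced case.

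\section{Marked diagrams}

This section lists the markings and records the properties that the
proof uses. We write $\br p=z^p+z^{-p}$.

A diagram is drawn as a chain of nodes, to which an extra node is
attached in types $D$ and $E$. It is joined to the second node of the
chain in type $D$, and to the third in type $E$. In type $D$ the first
node and the extra node are called the prongs. We allow $D_3=A_3$. Short,
long and black nodes are shown as $\sh$, $\lo$ and $\bk$, and powers mean
repetition. The markings are these:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l|c|c|c}
 d&\varphi&\Delta&\text{chain}&\text{extra}&X&\kappa\\ \hline
 1&1&\text{any}&\text{all nodes long}&&\Delta&\\ \hline
 \geq2&\br{d-1}&D_{r+d}&\bk^{d-1}\lo\,\sh^{r-1}&\bk&C_r&2\\ \hline
 2&\br1&A_{2r+1}&\bk(\lo\bk)^r&&A_r&\\
 2&\br1&D_{2r}&\bk(\lo\bk)^{r-1}&\sh&B_r&r\\
 2&\br1&D_{2r-1}&(\lo\bk)^{r-1}&\lo&D_r&\\
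 2&\br1&E_7&\sh\sh\lo\bk\lo\bk&\bk&F_4&4\\ \hline
 3&\br2+1&A_{3r+2}&\bk\bk(\lo\bk\bk)^r&&A_r&\\
 3&\br2+1&D_{3r-2}&(\lo\bk\bk)^{r-1}&\lo&D_r&\\
 3&\br2+1&E_6&\bk\bk\lo\bk\bk&\sh&G_2&3\\ \hline
 4&\br3&E_6&\lo\bk\bk\bk\lo&\bk&A_2&\\
 4&\br3&E_7&\lo\bk\bk\bk\lo\sh&\bk&B_3&3\\
 4&\br3&E_8&\lo\bk\bk\bk\lo\sh\sh&\bk&F_4&4\\ \hline
 5&\br4+1&D_6&\bk\bk\bk\bk\bk&\lo&A_1&\\
 5&\br4+1&E_7&\sh\lo\bk\bk\bk\bk&\bk&G_2&3\\ \hline
 9&\br8+1&E_7&\bk\bk\bk\bk\bk\lo&\bk&A_1&\\
 9&\br8+1&E_8&\bk\bk\bk\bk\bk\lo\sh&\bk&G_2&3
\end{array}
\]
Here $r\geq2$ for $B_r$, $r\geq4$ for $D_r$, and $r\geq1$ otherwise. The
patterns of black nodes are familiar from Satake diagrams and Tits
indices. The pair $(d,\varphi)$ is the \emph{class} of the marking. The
principal classes are $(1,1)$, $(2,\br1)$ and $(3,\br2+1)$.

The two markings with $d>1$ and $X=D_r$ are called \emph{forked}. For
them, let $\tau$ be the exchange of the two prongs; for all others, let
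$\tau=1$. Put $\sigma=\tau^{d-1}$, so that $\sigma\neq1$ only for the
forked marking with $d=2$. For distinct long nodes we write $q\approx q'$
if $q'\neq\tau q$ and all nodes strictly between $q$ and $q'$ are black.
Let $\Lambda$ be the matrix of this relation.

Next we define $\rho$. The \emph{cell} of a long node $q$ is the
connected component of $q$ in the subdiagram $B\cup\{q\}$. If $\tau q=q$,
the shape of the cell depends only on the class. The column $q$ of $\rho$
then vanishes outside the cell, and on the cell it is as follows, the
underlined entry being the one at $q$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c}
 \varphi&\text{cell}&\text{entries along the chain}&\text{extra}\\ \hline
 1&A_1&\underline1&\\
 \br{d-1}&D_{d+1}&1,\ \br1,\ \dots,\ \underline{\br{d-1}}&1\\
 \br2+1&A_5&1,\ \br1,\ \underline{\br2+1},\ \br1,\ 1&\\
 \br4+1&D_6&\br2,\ \br3+\br1,\ \br2+1,\ \br1,\ 1&\underline{\br4+1}\\
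 \br8+1&E_7&\br3,\ \br4+\br2,\ \br5+\br3+\br1,&\br4+1\\
 &&\qquad\br6+\br2+1,\ \br7+\br1,\ \underline{\br8+1}&
\end{array}
\]
Now let $\tau q\neq q$. For $d=2$ the nonzero entries of column $q$ are
$z^{-1}$ at $q$, $z$ at $\tau q$, and $1$ at the second node of the
chain. For $d=3$ they are $\br2$ at $q$, $1$ at $\tau q$, and $\br1$ and
$1$ at the second and third nodes of the chain. All these entries come
from the knitting rule of Auslander--Reiten theory, which is the content
of the next identity.

Let $A$ be the adjacency matrix of $\Delta$ and $K=\br1-A$. Subscripts
such as $A_{SJ}$ denote submatrices, and $\iota$ is the $J\times L$
matrix of the inclusion $L\subset J$. Then
\begin{equation}\label{rho1}
 K_{JJ}\,\rho=\iota M\;,\qquad\text{where}\qquad
 M=z^{-d}+z^d\sigma-\Lambda\;.
\end{equation}
Indeed, using $\br1\br p=\br{p+1}+\br{p-1}$, one sees in each line of the
last table that $\br1$ times an entry equals the sum of the neighbouring
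entries, except for a surplus $\br d$ at $q$. The nodes of $J$ adjacent
to the cell are the $q'\approx q$, and each of them is attached to an
entry~$1$. The two kinds of columns with $\tau q\neq q$ are checked in
the same way.

The entries of $\rho$ at long nodes satisfy
\begin{equation}\label{rho2}
 \sum_{m\in\{q,\tau q\}}\rho_{mq'}=
 \begin{cases}\varphi&\text{if }q'\in\{q,\tau q\},\\
 0&\text{otherwise}\end{cases}\qquad\qquad(q,q'\in L)\;.
\end{equation}
No short node is adjacent to a black one, and forked diagrams have no
short nodes. Hence
\begin{equation}\label{rho3}
 A_{SJ}=A_{SL}\,\iota^T\;,\qquad\qquad A_{SJ}\,\rho=\varphi A_{SL}\;.
\end{equation}
The column $X$ of the first table refers to the matrix
\[
 \begin{pmatrix}K_{SS}&-\varphi A_{SL}\\-A_{LS}&M\end{pmatrix}\;.
\]
At $z=1$ it is the Cartan matrix of type $X$. For the multiply laced
types in the principal classes it is the usual quantum Cartan matrix.

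Three more properties can be read off the tables. We denote by
$i\mapsto i^*$ the involution of $\Delta$ induced by $-w_0$, where $w_0$
is the longest element of the Weyl group.
\begin{itemize}
\item[(i)] The coefficients of $\rho$ are nonnegative integers. The
powers $z^p$ occurring in any one column $q$ are exactly those with
$|p|<d$, and the coefficient of $z^{d-1}$ is the unit vector at
$\sigma q$.
\item[(ii)] The involution $*$ preserves the marking and $\rho$. If
$S\neq\varnothing$, it fixes all short and long nodes.
\item[(iii)] All components of the black subdiagram have the same Coxeter
number $h_B$, which depends only on the class. It is $2d-2$ if
$\varphi=\br{d-1}$, and it is $3$, $6$, $12$ if $\varphi=\br2+1$,
$\br4+1$, $\br8+1$. If $S\neq\varnothing$, the short nodes form a chain,
with Coxeter number $h_S=|S|+1$, and
\begin{equation}\label{num}
 h=\kappa\,h_S+(\kappa-1)\,h_B\;.
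\end{equation}
Moreover, either $|S|=1$ or $\kappa$ is even.
\end{itemize}

Finally, marked diagrams $\Delta$ and $\Delta'$ are \emph{compatible} if
they have the same class and, in case one of them is forked, the other
has a short node. We always take the forked one to be $\Delta'$. Primes
indicate objects that belong to $\Delta'$, except that from now on
$\sigma$ and $\tau$ mean those of $\Delta'$.

The twist mentioned in the Introduction is needed when $\sigma\neq1$,
that is, for $B\times D$, $C\times D$ and $F_4\times D$. In (\ref{long})
we then replace $Y_{ik}(j-d)$ by $Y_{i,\sigma k}(j-d)$. In the product
over $i'\approx i$ we also replace $Y_{i'k}$ by $Y_{i',\sigma k}$
whenever $i'$ stands to the left of $i$ in the chain.

\section{Proof, part $(\mathrm a)$}

In this section the Y-system is turned into a sequence of mutations.

A seed \cite{fz4} consists of a finite set of labels, a skew-symmetric
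integer matrix $\varepsilon(x,w)$ and variables $y(x)$. Put
$[n]_+=\max(n,0)$. Mutation at $x$ replaces $x$ by a new label
$\tilde x$, and for $w,w'\neq x$ it sets
\begin{equation}\label{mut}
\begin{gathered}
 \tilde\varepsilon(\tilde x,w)=-\varepsilon(x,w)\;,\\
 \tilde\varepsilon(w,w')=\varepsilon(w,w')
 +[\varepsilon(w,x)]_+[\varepsilon(x,w')]_+
 -[\varepsilon(x,w)]_+[\varepsilon(w',x)]_+\;,\\
 \tilde y(\tilde x)=1/y(x)\;,\qquad
 \tilde y(w)=y(w)\,y(x)^{[\varepsilon(x,w)]_+}
 \bigl(1+y(x)\bigr)^{-\varepsilon(x,w)}\;.
\end{gathered}
\end{equation}

We use two copies of $V\times\mathbb Z$. Elements $e=(a,n)$ of the first
are called \emph{moves}, $n$ being the time of the move. They index the
unknowns $Y(e)=Y_a(n)$. Elements $x=(b,j)$ of the second are called
\emph{labels}, and they index the equations. For a $V\times V$ matrix $R$
of Laurent polynomials, let $R(e,x)$ be the coefficient of $z^{j-n}$ in
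$R_{ab}$, and let $R^\dagger(z)=R(z^{-1})^T$. The Y-system then reads
\begin{equation}\label{sys}
 \prod_eY(e)^{N(e,x)}=\prod_e
 \frac{(1+Y(e))^{P(e,x)}}{(1+1/Y(e))^{P'(e,x)}}\;.
\end{equation}
Here $N$ equals $1\otimes(z^{-d}+z^d\sigma)$ on $L\times L'$, and $\br1$
on the rest of $V$. To write down $C=N-P$ and $C'=N-P'$, split $V$ into
the blocks $S\times S'$, $J\times S'$, $S\times J'$ and $L\times L'$, in
this order. Then
\begin{gather*}
 C=\begin{pmatrix}
 K_{SS}\otimes1&-A_{SJ}\otimes1&0&0\\
 -A_{JS}\otimes1&K_{JJ}\otimes1&0&0\\
 0&0&K_{SS}\otimes1&-A_{SL}\otimes\rho'\\
 0&0&-A_{LS}\otimes\iota'^{\,T}&\Theta\end{pmatrix},\\[1ex]
 C'=\begin{pmatrix}
 1\otimes K'_{SS}&0&-1\otimes A'_{SJ}&0\\
 0&1\otimes K'_{SS}&0&-\rho\otimes A'_{SL}\\
 -1\otimes A'_{JS}&0&1\otimes K'_{JJ}&0\\
 0&-\iota^T\otimes A'_{LS}&0&1\otimes M'\end{pmatrix},
\end{gather*}
where primes are dropped from the subscripts of primed matrices. If
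$\sigma=1$, then $\Theta=M\otimes1$. In general $\Theta$ is an
$L\times L$ matrix of $L'\times L'$ blocks. It has $z^{-d}+z^d\sigma$ on
the diagonal, and for each pair $i'\approx i$ it has $-\sigma$ above the
diagonal and $-1$ below.

\begin{lemma}\label{herm}
The matrix $H=C^\dagger C'$ satisfies $H^\dagger=H$.
\end{lemma}

\begin{proof}
The off-diagonal blocks of $H$ are
\begin{align*}
 H_{12}&=-A_{SJ}\otimes K'_{SS}\;,&
 H_{21}&=-A_{JS}\otimes K'_{SS}\;,\\
 H_{13}&=-K_{SS}\otimes A'_{SJ}\;,&
 H_{31}&=-K_{SS}\otimes A'_{JS}\;,\\
 H_{14}&=A_{SJ}\rho\otimes A'_{SL}\;,&
 H_{41}&=A_{LS}\otimes\rho'^{\,\dagger}A'_{JS}\;,\\
 H_{23}&=A_{JS}\otimes A'_{SJ}\;,&
 H_{32}&=A_{SL}\iota^T\otimes\iota'A'_{LS}\;,\\
 H_{24}&=-K_{JJ}\rho\otimes A'_{SL}\;,&
 H_{42}&=-M^\dagger\iota^T\otimes A'_{LS}\;,\\
 H_{34}&=-A_{SL}\otimes\iota'M'\;,&
 H_{43}&=-A_{LS}\otimes\rho'^{\,\dagger}K'_{JJ}\;.
\end{align*}
If $\Delta'$ is forked, then $S'=\varnothing$ and only the last line is
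present. In each line the two blocks are adjoint. This is evident in the
first two lines. It follows from (\ref{rho3}) and $\varphi=\varphi'$ in
the next two, and from (\ref{rho1}) in the last two.

The first three diagonal blocks are $K_{SS}\otimes K'_{SS}$,
$K_{JJ}\otimes K'_{SS}$ and $K_{SS}\otimes K'_{JJ}$, and for $\sigma=1$
the fourth is $M\otimes M'$. All of these are self-adjoint. For
$\sigma\neq1$ put $T=z^{-2}+z^2\sigma$. Since
$\sigma\Lambda'=\Lambda'\sigma=\Lambda'$, the matrices $\sigma$, $T$ and
$M'$ commute, $T^\dagger=\sigma T$, and $M'^{\,\dagger}=\sigma M'$. So
the diagonal blocks $\sigma TM'$ of $H_{44}$ are self-adjoint, and its
off-diagonal blocks $-M'$ and $-\sigma M'$ are adjoint to each other.
\end{proof}

Lemma \ref{herm} is Mizuno's symplectic property, and by \cite{m} it
implies that (\ref{sys}) comes from mutations. We need the construction
explicitly, so here is a short derivation.

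Order the moves by time, breaking ties by a fixed order on $V$. A
\emph{cut} is a place between two consecutive moves; by ``cut $n$'' we
mean the one between times $n$ and $n+1$. Each label $x$ has
$N(e,x)=1$ for exactly two moves. We say that the earlier one
\emph{creates} $x$, that the later one \emph{destroys} it, and that $x$
is \emph{alive} at the cuts in between. Each move destroys one label and
creates one. Put $d_b=d$ for $b\in L\times L'$, and $d_b=1$ otherwise.
The labels alive at cut $n$ are then the $(b,j)$ with
$n-d_b<j\leq n+d_b$.

The numbers $P(e,x)$ and $P'(e,x)$ are nonnegative. By (i), they vanish
unless the time of $e$ lies strictly between the times of creation and
destruction of $x$. Also, they are never both nonzero. Indeed, $P$
connects only nodes with different first coordinates, and $P'$ does so
only in the block $(2,4)$, where $P$ is zero.

For labels $x,w$ alive at a cut $t$, define
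\[
 \varepsilon_t(x,w)=\sum_{e>t}
 \bigl(C(e,x)C'(e,w)-C'(e,x)C(e,w)\bigr)\;.
\]
By Lemma \ref{herm} the same sum over all moves is zero, so
$\varepsilon_t$ is also minus the sum over $e<t$. Let the move $e$ lead
from $t$ to $t'$, destroying $x$ and creating $\tilde x$. No later move
involves $x$, and no earlier move involves $\tilde x$. Therefore, for
other living labels $w$ and $w'$,
\begin{gather*}
 \varepsilon_t(x,w)=P(e,w)-P'(e,w)=-\varepsilon_{t'}(\tilde x,w)\;,\\
 \varepsilon_{t'}(w,w')=\varepsilon_t(w,w')
 +P'(e,w)P(e,w')-P(e,w)P'(e,w')\;.
\end{gather*}
Since $[\varepsilon_t(x,w)]_+=P(e,w)$ and
$[\varepsilon_t(w,x)]_+=P'(e,w)$, this is the matrix part of (\ref{mut}).
With the notation $Y(e)=1/y_t(x)$, the rest of (\ref{mut}) becomes
\begin{equation}\label{ymut}
 y_{t'}(\tilde x)=Y(e)\;,\qquad\qquad
 y_{t'}(w)=y_t(w)\,\frac{(1+1/Y(e))^{P'(e,w)}}{(1+Y(e))^{P(e,w)}}\;.
\end{equation}
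Following one label from its creation to its destruction, we obtain
precisely its equation (\ref{sys}). Conversely, a regular solution of
(\ref{sys}) defines numbers $y_t(x)$ by (\ref{ymut}), and these form a
sequence of seeds related by mutations. The mutated variable is never
$0$ or $-1$. So every identity between the $y_t(x)$, as rational
functions of the variables at cut $0$, holds for every regular solution.

\section{Proof, part $(\mathrm b)$}

We now show that the seeds at cuts $h$ and $-h'$ are the same up to
relabelling.

This is done with $c$-vectors, the exponent vectors of the $y$'s in the
tropical semifield \cite{fz4}. At cut $0$ they are the unit vectors,
$c_0(x)=\one_x$. We use three known facts, valid for any skew-symmetric
seed.
\begin{itemize}
\item[(F1)] Every $c$-vector is nonzero, and its entries are either all
nonnegative or all nonpositive \cite{dwz}. The vector is called
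\emph{green} or \emph{red} accordingly.
\item[(F2)] If all $c$-vectors of a seed are red, they are the negatives
of the unit vectors, in some order \cite[Proposition 2.10]{bdp}.
\item[(F3)] If two seeds are obtained by mutations from the initial one,
and a bijection between their labels matches their $c$-vectors, then it
also matches their variables $y$ (see \cite{iikkn} and
\cite[Sections 4 and 5]{n2}).
\end{itemize}

Give a move the colour of the $c$-vector of the label it destroys. In the
notation of (\ref{ymut}), we have $c_{t'}(\tilde x)=-c_t(x)$ and
\begin{equation}\label{cmut}
 c_{t'}(w)=c_t(w)+
 \begin{cases}P(e,w)\,c_t(x)&\text{if $e$ is green},\\
 P'(e,w)\,c_t(x)&\text{if $e$ is red}.\end{cases}
\end{equation}
The order of simultaneous moves is immaterial here, since none of them
affects a label that another one destroys or creates.

Let $z$ act on functions of time by $(zF)(j)=F(j+1)$. For a function $f$
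of moves we then have $(C^\dagger f)(x)=\sum_eC(e,x)f(e)$. A
\emph{weight} is a nonnegative function supported on the labels alive at
cut $0$.

\begin{lemma}\label{test}
Let $\lambda$ be a weight and $n>0$.

a) Suppose that $C^\dagger f=\lambda+\mu$, where $f\geq0$ is supported at
times $1,\dots,n$, and $\mu$ is supported on the labels alive at cut $n$.
Then every move with $f(e)>0$ is green, and
$\lambda\cdot c_n(x)=-\mu(x)$.

b) Suppose that $C'^{\,\dagger}g=\lambda+\mu$, where $g\geq0$ is
supported at times $1-n,\dots,0$, and $\mu$ is supported on the labels
alive at cut $-n$. Then every move with $g(e)>0$ is red, and
$\lambda\cdot c_{-n}(x)=-\mu(x)$.
\end{lemma}

\begin{proof}
Put $\eta_t(w)=\lambda\cdot c_t(w)$ if $w$ is alive at $t$, and
$\eta_t(w)=0$ otherwise. By (F1) and (\ref{cmut}),
\begin{equation}\label{eta}
 \eta_t-\eta_{t'}=C(e,\cdot\,)\,[\eta_t(x)]_+
 -C'(e,\cdot\,)\,[-\eta_t(x)]_+\;.
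\end{equation}
This recursion can be run in both directions, because
$\eta_{t'}(\tilde x)=-\eta_t(x)$. So it determines $\eta$ from
$\eta_0=\lambda$.

In case (a), consider for $t$ between the cuts $0$ and $n$ the function
\[
 \xi_t=\lambda-\sum_{e<t}C(e,\cdot\,)f(e)
 =-\mu+\sum_{e>t}C(e,\cdot\,)f(e)\;.
\]
The first expression vanishes on the labels not yet created at $t$. The
second vanishes on those already destroyed, and it equals $f(e)$ on the
label destroyed by the next move $e$. Thus $\xi$ satisfies (\ref{eta}),
and $\xi=\eta$, which gives both claims. In case (b), use instead
\[
 \xi_t=\lambda-\sum_{e>t}C'(e,\cdot\,)g(e)
 =-\mu+\sum_{e<t}C'(e,\cdot\,)g(e)\;,
\]
whose value on the label destroyed by the next move $e$ is $-g(e)$.
\end{proof}

Call a label \emph{young} at cut $n$ if it was created at time $n$. There
is one such label for each node $a$, namely $x_n(a)=(a,n+d_a)$. Let
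$\beta$ be the exchange of the prongs of $\Delta$ if $\varphi=\br{d-1}$
with $d$ odd, and let $\beta=1$ in all other classes. Define $\beta'$
likewise.

\begin{lemma}\label{red}
At each of the cuts $h$ and $-h'$ the $c$-vectors are the negatives of
the unit vectors. Moreover,
\[
 c_h(x_h(a))=-\one_{x_0(\alpha a)}\;,\qquad\qquad
 c_{-h'}(x_{-h'}(a))=-\one_{x_0(\alpha'a)}
\]
for some permutations $\alpha$ and $\alpha'$ of $V$, and
\[
 \alpha(i,k)\in\{(i^*,\beta'k),\ (i^*,\tau\beta'k)\}\;,\qquad\qquad
 \alpha'(i,k)=(\beta i,k^*)\;.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: waves on $\Delta$.}
Define matrices $U_n$ by $U_{-1}=0$, $U_0=1$ and
$U_{n+1}=AU_n-U_{n-1}$. It is classical that $U_0,\dots,U_{h-2}$ have
nonnegative entries, that $U_{h-2}$ is the permutation matrix of $*$, and
that $U_{h-1}=0$. (These are the graded dimensions of the preprojective
algebra; see \cite{mov}.) None of $U_0,\dots,U_{h-2}$ has a zero row,
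since $U_n$ multiplies the Perron--Frobenius vector of $A$ by
$\sin\frac{(n+1)\pi}h\big/\sin\frac\pi h$.

Given a nonnegative vector $v\in\mathbb R^I$ and $s\in\{0,1\}$, put
$F(n)=U_{n-s-1}v$ for $s<n<s+h$, and $F(n)=0$ for all other $n$. Then
$F$ is nonnegative, it is supported at times $1,\dots,h$, and
\begin{equation}\label{wave}
 (KF)_i(j)=v_i\,\delta_{j,s}+v_{i^*}\,\delta_{j,s+h}\;.
\end{equation}

\emph{Step 2: their contraction.}
Fix $k\in S'\cup L'$. Put $f((i,k'),n)=F_i(n)$ for all $(i,k')\in V$ with
$k'\in\{k,\tau k\}$, and $f=0$ at the other nodes. By the form of $C$ and
by (\ref{rho2}) for $\Delta'$, the function $C^\dagger f$ is supported on
the same nodes as $f$. If $k$ is short, its value at $(i,k)$ is $(KF)_i$.
If $k$ is long, its values on $S\times\{k'\}$ and on $L\times\{k'\}$ are
respectively
\begin{align*}
 K_{SS}F_S-A_{SL}F_L&=(KF)_S\;,\\
 M^\dagger F_L-\varphi A_{LS}F_S
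 &=\rho^\dagger\bigl(K_{JJ}F_J-A_{JS}F_S\bigr)=\rho^\dagger(KF)_J\;.
\end{align*}
To get the left hand sides we have used (\ref{rho2}) again, and the fact
that $\Theta^\dagger$ acts on $\tau$-invariant functions as
$M^\dagger\otimes1$. The equalities follow from (\ref{rho1}) and
(\ref{rho3}).

Write $\rho=\sum_p\rho^{(p)}z^p$. By (\ref{wave}) and (ii) we obtain
$C^\dagger f=\lambda+\mu$, where for $k'\in\{k,\tau k\}$
\begin{gather}
 \lambda((i,k'),j)=
 \begin{cases}
 \sum_{m\in J}v_m\,\rho^{(j-s)}_{mi}&\text{if }(i,k')\in L\times L',\\
 v_i\,\delta_{j,s}&\text{otherwise},
 \end{cases}\label{lam}\\[1ex]
 \mu((i,k'),j+h)=\lambda((i^*,k'),j)\;.\label{mu}
\end{gather}
By (i), $\lambda$ is a weight, and Lemma \ref{test}(a) applies with
$n=h$. Take all $v_i=1$, and let $k$ and $s$ vary. Every node outside
$S\times B'$ is covered by some $k$. Using Step 1 for the moves and (i)
for the labels, we conclude that
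\begin{equation}\label{signs}
 \parbox{0.8\textwidth}{outside $S\times B'$, all moves at times
 $1,\dots,h$ are green, and all $c$-vectors at cut $h$ are red.}
\end{equation}

The same computation applies to $C'$, with the two diagrams exchanged.
One fixes a single node $i\in S\cup L$ and uses a wave on $\Delta'$,
shifted in time by $-h'$. It makes no difference that $\Delta'$ may be
forked, because (\ref{rho1}) and (\ref{rho3}) hold for forked diagrams
too. Lemma \ref{test}(b) shows that outside $B\times S'$ all moves at
times $1-h',\dots,0$ are red, and so are all $c$-vectors at cut $-h'$.

\emph{Step 3: the case $d=1$.}
Now there are no short or black nodes, and the weights (\ref{lam})
include all unit vectors. So for $j=0,1$
\[
 c_h((i,k),j+h)=-\one_{((i^*,k),j)}\;,\qquad
 c_{-h'}((i,k),j-h')=-\one_{((i,k^*),j)}\;,
\]
which proves the lemma in this case. It follows that
\begin{equation}\label{trop}
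 c_{n+h+h'}((i,k),j+h+h')=c_n((i^*,k^*),j)
\end{equation}
for $n=-h'$. The recursion (\ref{cmut}) is invariant under time shifts
and diagram automorphisms, so (\ref{trop}) holds for all $n$. In
particular, $h$ green time steps alternate with $h'$ red ones.

\emph{Step 4: the nodes of $S\times B'$.}
Return to the general case, and let $w$ be a label with its node in
$S\times B'$. The form of $C$ shows that $P(e,w)=0$ unless the node of
$e$ is also in $S\times B'$. By (\ref{signs}) and (\ref{cmut}), the moves
outside $S\times B'$ therefore have no effect on $c_t(w)$ at times
$1,\dots,h$.

During this time, then, for each component $B'_0$ of $B'$, the
$c$-vectors on $S\times B'_0$ evolve exactly as in the simply laced
system of the pair $S,B'_0$. Its Coxeter numbers are $h_S$ and $h_B$; let
$\omega_S$ and $\omega_B$ be its two involutions $*$. By (\ref{num}),
$h=h_S+(\kappa-1)(h_S+h_B)$. Hence Step 3 gives
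\[
 c_h((i,k),j+h)=
 -\one_{((\omega_S^{\kappa}i,\;\omega_B^{\kappa-1}k),\,j)}\;,
 \qquad\quad(i,k)\in S\times B',\quad j=0,1\;.
\]
By (ii) and (iii), $\omega_S^\kappa i=i=i^*$. Also
$\omega_B^{\kappa-1}k=\beta'k$. Indeed, if $\varphi=\br{d-1}+1$, then
$\kappa=3$. If $\varphi=\br{d-1}$, the black components have type $D_d$
(or $A_1$ when $d=2$). Then $\omega_B=1$ for even $d$, while for odd $d$
we have $\kappa=2$ and $\omega_B$ exchanges the prongs. This proves the
claim about $\alpha$ on $S\times B'$.

\emph{Step 5: the other nodes.}
All $c$-vectors at cut $h$ are now known to be red. By (F2),
$c_h(x)=-\one_{\psi(x)}$ for a bijection $\psi$. Let $(i,k)$ lie outside
$S\times B'$, so that $\beta'k=k$. Lemma \ref{test}(a) and (\ref{mu})
give
\[
 \lambda\bigl(\psi(x_h(i,k))\bigr)=\mu\bigl(x_h(i,k)\bigr)
 =\lambda\bigl(x_0(i^*,k)\bigr)
\]
for all the weights (\ref{lam}) built from this $k$. By (i), the right
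hand side is $0$ for $s=0$ and $v_{i^*}$ for $s=1$, whatever $v$ is. The
second value shows that the node of $\psi(x_h(i,k))$ has second
coordinate $k$ or $\tau k$. The first value then shows, by (i), that
this label is young. Finally, the second value identifies its first
coordinate as $i^*$.

Steps 4 and 5 carry over to cut $-h'$, with $B\times S'$ in place of
$S\times B'$, and with $P'$ and red moves in place of $P$ and green
moves. This time each weight is built from a single node $i$, so no
ambiguity arises. For $s=1$ its value on $x_0(i,k)$ is $v_k$, or
$v_{\sigma k}$ if $(i,k)\in L\times L'$, and either value
determines~$k$.
\end{proof}

By Lemma \ref{red} and (F3), the variable $y$ of the label $x_h(a)$ at
cut $h$ equals that of the label $x_{-h'}(\alpha'^{\,-1}\alpha a)$ at cut
$-h'$. By (\ref{ymut}), the variable of $x_n(a)$ at cut $n$ is
$Y_{\sigma a}(n)$, where $\sigma$ acts on the second coordinate in
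$L\times L'$ and trivially on the rest of $V$. A time shift of a regular
solution is again a regular solution, so for all $j$
\begin{equation}\label{half}
 Y_a(j+h+h')=Y_{\nu a}(j)\;,\qquad\qquad
 \nu=\sigma\alpha'^{\,-1}\alpha\sigma\;.
\end{equation}
If $\Delta'$ is not forked, then
\[
 \nu(i,k)=(\beta i^*,\beta'k^*)\;.
\]
This is an involution, because whenever $\beta\neq1$, the map $*$ is
either $\beta$ or the identity, and likewise for $\beta'$. If $\Delta'$
is forked, then $S\neq\varnothing$, $S'=\varnothing$ and
$\beta=\beta'=1$, and the involution $*$ of $\Delta'$ is $\tau$ or the
identity. By (ii), $\nu$ then preserves each set $\{(i,k),(i,\tau k)\}$,
and again $\nu^2=1$. Applying (\ref{half}) twice proves the Theorem.

\medskip
We have in fact obtained the half-periodicity (\ref{half}), and it cannot
be improved: no shift by $0<n<h+h'$ acts on the general solution as a
permutation of nodes. To see this, note that the colour of a move $e$
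depends only on the rational function $Y(e)$. All moves at time $0$ are
red and all at time $1$ are green, so the same would be true at times $n$
and $n+1$. But on $L\times L'$ the moves are green at times $1,\dots,h$
and red at times $h+1,\dots,h+h'$.

The colours also give a dilogarithm identity for each of our systems. Let
$\mathcal L$ be the Rogers dilogarithm. Nakanishi \cite{n1} proved that
if a sequence of mutations returns a seed to itself, then for positive
$y$'s the sum of $\mathcal L(1/(1+y))$ over the mutated variables is
$\pi^2/6$ times the number of green mutations. Apply this to a suitable
multiple of the period, and count the green moves by Steps 2--4. For
every positive solution we get
\[
 \frac6{\pi^2}\sum_{a\in V}\sum_{j=1}^{h+h'}
 \mathcal L\Bigl(\frac{Y_a(j)}{1+Y_a(j)}\Bigr)
 =h\,|V|-h_B\bigl((\kappa-1)|S||B'|-(\kappa'-1)|S'||B|\bigr)\;,
\]
where terms containing an empty set are omitted. For
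$B_r\times A_{\ell-1}$ the right hand side is $2r(2r\ell-2r+1)$, in
agreement with \cite{iikkn}. For $B_r\times B_{r'}$ it is
$2r(2rr'+2r+r'-2)$.

\begin{thebibliography}{99}
\bibitem{z} Al. B. Zamolodchikov,
On the thermodynamic Bethe ansatz equations for reflectionless ADE
scattering theories,
{\it Phys. Lett. B} {\bf 253} (1991), 391--394.
\bibitem{rtv} F. Ravanini, R. Tateo and A. Valleriani,
Dynkin TBA's,
{\it Internat. J. Modern Phys. A} {\bf 8} (1993), 1707--1727.
\bibitem{fs} E. Frenkel and A. Szenes,
Thermodynamic Bethe ansatz and dilogarithm identities. I,
{\it Math. Res. Lett.} {\bf 2} (1995), 677--693.
\bibitem{gt} F. Gliozzi and R. Tateo,
Thermodynamic Bethe ansatz and three-fold triangulations,
{\it Internat. J. Modern Phys. A} {\bf 11} (1996), 4051--4064.
\bibitem{fz} S. Fomin and A. Zelevinsky,
Y-systems and generalized associahedra,
{\it Ann. of Math.} {\bf 158} (2003), 977--1018.
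\bibitem{v} A. Yu. Volkov,
On Zamolodchikov's periodicity conjecture for Y-systems,
arXiv:hep-th/0606094;
{\it Comm. Math. Phys.} {\bf 276} (2007), 509--517.
\bibitem{s} A. Szenes,
Periodicity of Y-systems and flat connections,
{\it Lett. Math. Phys.} {\bf 89} (2009), 217--230.
\bibitem{k} B. Keller,
The periodicity conjecture for pairs of Dynkin diagrams,
{\it Ann. of Math.} {\bf 177} (2013), 111--170.
\bibitem{gp} P. Galashin and P. Pylyavskyy,
The classification of Zamolodchikov periodic quivers,
{\it Amer. J. Math.} {\bf 141} (2019), 447--484.
\bibitem{c1} A. Chin,
Classification of Zamolodchikov periodic cluster algebras,
preprint (2025).
\bibitem{c2} A. Chin,
Half-periodicity of Zamolodchikov periodic cluster algebras,
arXiv:2602.15140.
\bibitem{kn} A. Kuniba and T. Nakanishi,
Spectra in conformal field theories from the Rogers dilogarithm,
{\it Modern Phys. Lett. A} {\bf 7} (1992), 3487--3494.
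\bibitem{iikkn} R. Inoue, O. Iyama, B. Keller, A. Kuniba and
T. Nakanishi,
Periodicities of T-systems and Y-systems, dilogarithm identities, and
cluster algebras. I: Type $B_r$; II: Types $C_r$, $F_4$, and $G_2$,
{\it Publ. Res. Inst. Math. Sci.} {\bf 49} (2013), 1--42 and 43--85.
\bibitem{m} Y. Mizuno,
Difference equations arising from cluster algebras,
{\it J. Algebraic Combin.} {\bf 54} (2021), 295--351.
\bibitem{ns} T. Nakanishi and S. Stella,
Wonder of sine-Gordon Y-systems,
{\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 6835--6886.
\bibitem{fz4} S. Fomin and A. Zelevinsky,
Cluster algebras IV: Coefficients,
{\it Compos. Math.} {\bf 143} (2007), 112--164.
\bibitem{dwz} H. Derksen, J. Weyman and A. Zelevinsky,
Quivers with potentials and their representations II: Applications to
cluster algebras,
{\it J. Amer. Math. Soc.} {\bf 23} (2010), 749--790.
\bibitem{bdp} T. Br\"ustle, G. Dupont and M. P\'erotin,
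On maximal green sequences,
{\it Int. Math. Res. Not.} (2014), no. 16, 4547--4586.
\bibitem{n2} T. Nakanishi,
Synchronicity phenomenon in cluster patterns,
{\it J. London Math. Soc.} {\bf 103} (2021), 1120--1152.
\bibitem{mov} A. Malkin, V. Ostrik and M. Vybornov,
Quiver varieties and Lusztig's algebra,
{\it Adv. Math.} {\bf 203} (2006), 514--536.
\bibitem{n1} T. Nakanishi,
Periodicities in cluster algebras and dilogarithm identities,
in {\it Representations of algebras and related topics},
Eur. Math. Soc., Z\"urich, 2011, 407--443.
\end{thebibliography}
\end{document}
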